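\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\we}{\wedge}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Lim}{\operatorname*{Lim}}

\begin{document}

\begin{abstract}
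Kleiner, M\"uller and Xie proved that Pansu pullback by a Sobolev mapping between Carnot groups induces a mapping of the spectral sequences of Rumin's filtration. We give a short proof which does not use their Pullback Theorem. We show that Pansu pullback is the leading part of a filtration preserving chain mapping. This chain mapping comes from ordinary convolution, carried out in coordinates in which left translations are affine.
\end{abstract}

\title[Pansu pullback and spectral sequences]{A short proof that Pansu pullback induces a mapping of spectral sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

The de Rham complex of a Carnot group carries a filtration by weight, introduced by Rumin \cite{Rumin}. Pansu pullback respects this filtration, but in general it does not commute with the exterior derivative. Kleiner, M\"uller and Xie showed in \cite{KMXss} that it nevertheless acts on the associated spectral sequences. The purpose of this note is to give a simpler proof of their result.

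Let $M\subset G$ and $M'\subset G'$ be open subsets of Carnot groups, and let $\nu$ be the homogeneous dimension of $G$. We write $\Om^*M'$ for the de Rham complex of $M'$, and $\hat\Om^*M$ for the rough de Rham complex of $M$, which is the algebraic dual of the complex of test forms. Their filtrations are denoted by $F^p$. Definitions are given in Section~\ref{sec_prelim}.

\begin{theorem}[{\cite[Theorem 1.1]{KMXss}}]
\label{thm_main}
If $f:M\ra M'$ belongs to $W^{1,q}_{\loc}$ with $q>\nu$, then there is a unique mapping of spectral sequences
$$
\{\phi_r:E_r^{*,*}(\Om^*M')\lra E_r^{*,*}(\hat\Om^*M)\}_{r\geq 0}
$$
such that $\phi_0$ is induced by the Pansu pullback $f_P^*:\Om^*M'\ra\hat\Om^*M$.
\end{theorem}

We obtain this as an immediate consequence of a statement about the complexes themselves: Pansu pullback becomes a chain mapping after adding terms of higher weight.

\begin{theorem}
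\label{thm_chain}
For $f$ as above, there is a filtration preserving chain mapping $\Psi:\Om^*M'\ra\hat\Om^*M$ such that
$$
(\Psi-f_P^*)(F^p\Om^*M')\subset F^{p+1}\hat\Om^*M\quad\text{for all }p\,.
$$
\end{theorem}

The proof of Theorem~\ref{thm_main} in \cite{KMXss} has an analytic part and an algebraic part. The analytic part is the Pullback Theorem of \cite{KMX1}. It rests on smooth approximations of $f$, built from the nonlinear center of mass of Buser--Karcher (see also \cite{KMX2}). The algebraic part introduces a third, homological, spectral sequence, establishes a duality with it, and argues by induction on the page. Both parts are simplified here.
\begin{itemize}
\item A Carnot group has global coordinates in which left translations are affine and graded homomorphisms are linear. In these coordinates we approximate $f$ by its ordinary convolutions $f_\rho$. No center of mass has to be constructed or estimated.
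\item The pullbacks $f_\rho^*$ commute with $d$, and we let $\Psi$ be a generalized limit of them. This makes the duality and the induction unnecessary.
\end{itemize}
The only facts about Sobolev mappings that we quote are Morrey's inequality and almost everywhere Pansu differentiability; the latter is needed already to define $f_P^*$.

Several ideas come from earlier work. The convergence statement in Proposition~\ref{prop_approx}, and the plan of proving it by rescaling an equivariant mollification, are due to Kleiner, M\"uller and Xie \cite{KMX1}. The existence of a left invariant affine structure on a positively graded group is classical and goes back to Scheuneman \cite{Scheuneman}; see also \cite{DL}. In step two our coordinates are the exponential ones, and in that setting mollification was used by Dairbekov and Vodopyanov (see the account in the introduction of \cite{KMX1}). For smooth contact mappings, Lo Biundo and Tripaldi \cite{LT1} gave a direct proof of the smooth analog of Theorem~\ref{thm_main}, using the fact that $f_P^*$ is the weight preserving part of the ordinary pullback $f^*$. Theorem~\ref{thm_chain} supplies a substitute for $f^*$ in the Sobolev case. In \cite{LT2} the same authors study Sobolev mappings of the Engel group in terms of spectral currents.

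\section{Preliminaries}
\label{sec_prelim}

\subsection{Weights and filtrations}
Let $G$ be a Carnot group with Lie algebra $\fg=\oplus_jV_j$, dimension $n$, and homogeneous dimension $\nu=\sum_j j\dim V_j$. The dilation $\de_t$ acts on $V_j$ as multiplication by $t^j$. We use the same symbol for a homomorphism of groups and for its differential at $e$, and call it {\bf graded} if it commutes with dilations. Balls and distances refer to the Carnot--Carath\'eodory metric $d_{CC}$, and $B:=B(e,1)\subset G$. We fix an orientation and a Haar measure on $G$.

An element $\al\in\La^*\fg^*$ has {\bf weight $a$} if $\de_t^*\al=t^a\al$ for all $t>0$. The algebra $\La^*\fg^*$ is the direct sum of its weight spaces, weights lie between $0$ and $\nu$, they add under wedge product, and $\La^n\fg^*$ has weight $\nu$.

By left translation we regard differential forms on an open set $M\subset G$ as functions with values in $\La^*\fg^*$. Let $F^p\Om^*M$ consist of the smooth forms all of whose components have weight $\geq p$. These are subcomplexes, since $d$ preserves the weight of left invariant forms, and they constitute {\bf Rumin's filtration}. A subscript $c$ indicates compact support.

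Following \cite{KMXss}, the {\bf rough de Rham complex} is defined by letting $\hat\Om^kM$ be the space of all linear functionals $S:\Om_c^{n-k}M\ra\R$, with no continuity requirement. Its differential and filtration are
\begin{align}
\label{eqn_rough_d}
(dS)(\eta)&:=(-1)^{k+1}S(d\eta)\,,\\
\label{eqn_rough_filtration}
F^p\hat\Om^kM&:=\{S\in\hat\Om^kM\mid S=0\text{ on }F^{\nu-p+1}\Om_c^{n-k}M\}\,.
\end{align}

\subsection{Spectral sequences}
\label{subsec_ss}
Let $(C,d)$ be a cochain complex with a descending filtration $\{F^p\}$ by subcomplexes. Suppressing the degree, put $Z_r^p:=F^p\cap d^{-1}F^{p+r}$ and $B_r^p:=F^p\cap dF^{p-r}$. The pages of its spectral sequence are
$$
E_0^p:=F^p/F^{p+1}\,,\qquad E_r^p:=Z_r^p/(Z_{r-1}^{p+1}+B_{r-1}^p)\quad(r\geq1)\,.
$$
The differential of $E_r$ is induced by $d$, and the inclusion $Z_{r+1}^p\subset Z_r^p$ induces an isomorphism $E_{r+1}\simeq H(E_r)$ \cite[Chapter 2]{McCleary}.

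A {\bf mapping of spectral sequences} is a family of bidegree preserving chain mappings $\phi_r$ between the pages such that $\phi_{r+1}=H(\phi_r)$ under these isomorphisms. In particular it is determined by $\phi_0$. A filtration preserving chain mapping carries each $Z_r^p$ and $B_r^p$ into its counterpart, and so it induces a mapping of spectral sequences.

\subsection{Sobolev mappings and Pansu pullback}
A measurable mapping $f:M\ra G'$ belongs to $W^{1,q}_{\loc}$ if the functions $d_{CC}(y,f(\cdot))$, $y\in G'$, lie in the horizontal Sobolev space $W^{1,q}_{\loc}(M)$, and their horizontal gradients are bounded almost everywhere by a single function $h\in L^q_{\loc}(M)$. We may assume that $q<\infty$. For $\bar B(x,\rho)\subset M$ and $s>0$ we define the rescaled mapping
$$
f_{x,\rho,s}:\bar B\ra G'\,,\qquad f_{x,\rho,s}(z):=\de_{1/s}\big(f(x)^{-1}f(x\,\de_\rho z)\big)\,.
$$
We use the following two standard facts.

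\begin{theorem}
\label{thm_sobolev}
Let $f\in W^{1,q}_{\loc}(M,G')$ with $\nu<q<\infty$. Then $f$ has a continuous representative, for which the following hold.
\begin{enumerate}
\item (Morrey's inequality) There are constants $C,\lambda\geq1$ such that, whenever $\bar B(x,\lambda\rho)\subset M$,
$$
\osc(x,\rho):=\max_{y\in\bar B(x,\rho)}d_{CC}(f(x),f(y))
\leq C\rho\Big(\rho^{-\nu}\int_{B(x,\lambda\rho)}h^q\Big)^{1/q}.
$$
\item (Pansu differentiability) For a.e.\ $x\in M$, the mappings $f_{x,\rho,\rho}$ converge uniformly on $\bar B$, as $\rho\ra0$, to a graded homomorphism $D_Pf(x):G\ra G'$.
\end{enumerate}
\end{theorem}

Part (1) is the scalar Morrey inequality \cite{Jerison}, \cite[Theorem 5.1]{HK}, applied to $d_{CC}(y,f(\cdot))$ for $y$ in a countable dense set. For (2) see \cite{Vodopyanov}, which extends \cite{Pansu}. As usual $f$ denotes the continuous representative, and $f:M\ra M'$ means that it takes values in $M'$.

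The {\bf Pansu pullback} of $\om\in\Om^kM'$ is the form
$$
f_P^*\om(x):=D_Pf(x)^*\big(\om(f(x))\big)\,.
$$
Its coefficients are locally integrable (this is also a by-product of the proof of Proposition~\ref{prop_approx}). We identify it with the element $\eta\mapsto\int_Mf_P^*\om\we\eta$ of $\hat\Om^kM$. Graded homomorphisms preserve weight, and no nonzero form has weight greater than $\nu$. Hence $f_P^*$ preserves the filtrations.

\section{Mollification in affine coordinates}
\label{sec_mollification}

\subsection{Affine coordinates}

\begin{lemma}
\label{lem_coordinates}
Every Carnot group $G$ has a diffeomorphism $c=c_G:G\ra\fg$, with $c(e)=0$ and $dc_e=\id$, such that:
\begin{enumerate}
\item $c(xy)=c(x)+A_xc(y)$, where $A_x:\fg\ra\fg$ is linear, has determinant $1$, and depends smoothly on $x$.
\item $c_{G'}(Lx)=L\,c_G(x)$ for every graded homomorphism $L:G\ra G'$.
\end{enumerate}
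\end{lemma}

\begin{proof}
Let $N:\fg\ra\fg$ be multiplication by $j$ on $V_j$. The curve $\gamma_x(t):=(\de_tx)x^{-1}$ passes through $e$ at $t=1$, so we may define
$$
c(x):=N^{-1}\dot\gamma_x(1)\,,\qquad A_x:=N^{-1}\Ad_xN\,.
$$
Differentiating the identity $\gamma_{xy}(t)=\gamma_x(t)\cdot x\gamma_y(t)x^{-1}$ at $t=1$ gives (1); the determinant is $1$ because $\Ad_x$ is unipotent. Differentiating $\gamma_{Lx}(t)=L\gamma_x(t)$ gives (2), since $L$ commutes with $N$.

The differential of $x\mapsto\gamma_x(t)$ at $e$ is $\de_t-\id$, whose $t$-derivative at $t=1$ is $N$. Thus $dc_e=\id$, and $c$ maps a neighborhood $U$ of $e$ diffeomorphically onto a neighborhood $W$ of $0$. By (2), $c$ commutes with dilations, so it maps $\de_tU$ diffeomorphically onto $\de_tW$ for every $t$. Any compact subset of $G$ or $\fg$ lies in $\de_tU$ or $\de_tW$, respectively, when $t$ is large. Hence $c$ is a diffeomorphism.
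\end{proof}

For example, in step at most $3$ one has $c(\exp X)=X+\frac16[X_1,X_2]$, where $X_j$ is the $V_j$-component of $X$.

From now on we identify $G$ with $\fg$ and $G'$ with $\fg'$ by means of $c$. Then the left translations $\ell_x(y)=x+A_xy$ are affine, graded homomorphisms (including dilations) are linear, and Lebesgue measure is a Haar measure. For a smooth mapping $u$ from an open subset of $G$ to $G'$, we let
$$
Du(x):=A_{u(x)}^{-1}\circ du_x\circ A_x:\fg\ra\fg'
$$
be its differential in the left invariant trivializations. Thus the ordinary pullback is $u^*\om(x)=Du(x)^*\big(\om(u(x))\big)$.

\subsection{Convolution}
Fix a nonnegative function $\si\in C_c^\infty(B)$ with $\int\si\,dz=1$ and $\si(-z)=\si(z)$, where $-z$ is the negative of $z$ in the vector space $\fg$. Then $\int z\,\si(z)\,dz=0$. For a continuous mapping $f:M\ra G'=\fg'$, define
$$
f_\rho(x):=\int f(x\,\de_\rho z)\,\si(z)\,dz
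$$
on the open set of $x$ with $\bar B(x,\rho)\subset M$. By continuity, $f_\rho\ra f$ uniformly on compact subsets of $M$ as $\rho\ra0$.

We compute $Df_\rho$ by rescaling to unit size. For a continuous mapping $g:\bar B\ra G'$, the convolution
\begin{equation}
\label{eqn_unit}
g_1(y):=\int g(yz)\,\si(z)\,dz=\int_Bg(z)\,\si(y^{-1}z)\,dz
\end{equation}
is defined and smooth for $y$ in a fixed neighborhood of $e$. Put
$$
T(g):=Dg_1(e)=A_{g_1(e)}^{-1}\circ(dg_1)_e\,.
$$

\begin{lemma}
\label{lem_T}
\mbox{}
\begin{enumerate}
\item $T$ is continuous on the Banach space $C(\bar B,\fg')$, and bounded on its bounded subsets.
\item $T(L)=L$ for every graded homomorphism $L:G\ra G'$.
\item $f_\rho$ is smooth, and for every $s>0$,
$$
Df_\rho(x)=\de_s\circ T(f_{x,\rho,s})\circ\de_{1/\rho}\,.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1). By the last expression in \eqref{eqn_unit}, $g_1(e)$ and $(dg_1)_e$ are bounded linear functions of $g$, with values in finite dimensional spaces. The matrix $A_y^{-1}$ is a continuous function of $y\in\fg'$.

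(2). Since $L$ is linear, $L_1(y)=L\int(y+A_yz)\,\si(z)\,dz=Ly$.

(3). With $g:=f_{x,\rho,s}$ we have $f\circ\ell_x\circ\de_\rho=\ell_{f(x)}\circ\de_s\circ g$. The mapping $\ell_{f(x)}\circ\de_s$ is affine, so it commutes with averaging. As $x\,\de_\rho y\,\de_\rho z=x\,\de_\rho(yz)$, it follows that
$$
f_\rho\circ\ell_x\circ\de_\rho=\ell_{f(x)}\circ\de_s\circ g_1
$$
near $e$. Now apply $D$ at $e$, noting that $D\ell_y=\id$ and $D\de_t=\de_t$.
\end{proof}

\subsection{Convergence of pullbacks}
Let $f:M\ra M'$ be as in Theorem~\ref{thm_main}, and let $\om\in\Om^kM'$ and $\eta\in\Om_c^{n-k}M$. For all sufficiently small $\rho$, the mapping $f_\rho$ sends a neighborhood of $\spt\eta$ into $M'$, so $f_\rho^*\om\we\eta$ is a well-defined smooth form with compact support.

\begin{proposition}
\label{prop_approx}
If $\om\in F^p\Om^kM'$ and $\eta\in F^{\nu-p}\Om_c^{n-k}M$, then
$$
\lim_{\rho\ra0}\int_Mf_\rho^*\om\we\eta=\int_Mf_P^*\om\we\eta\,.
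$$
\end{proposition}

\begin{proof}
By linearity we may assume that $\om=u\al$ and $\eta=v\be$, where $u\in C^\infty(M')$, $v\in C_c^\infty(M)$, and $\al$, $\be$ are left invariant forms of weights $a$, $b$ with $a+b\geq\nu$. On $K:=\spt v$ we have $u\circ f_\rho\ra u\circ f$ uniformly. So it suffices to show that
$$
J_\rho(x):=Df_\rho(x)^*\al\we\be\quad\text{converges to}\quad J(x):=D_Pf(x)^*\al\we\be
$$
in $L^1(K)$. In the wedge product of a $k$-form with $\be$, only the component of weight $\nu-b$ contributes. Hence Lemma~\ref{lem_T}(3) gives
\begin{equation}
\label{eqn_scaling}
J_\rho(x)=s^a\rho^{b-\nu}\;T(f_{x,\rho,s})^*\al\we\be\qquad\text{for every }s>0\,.
\end{equation}
We use this with two choices of $s$.

First take $s=\rho$. By Theorem~\ref{thm_sobolev}(2) and Lemma~\ref{lem_T}(1),(2), we have $T(f_{x,\rho,\rho})\ra D_Pf(x)$ for a.e.\ $x$. If $a+b=\nu$, then \eqref{eqn_scaling} shows that $J_\rho(x)\ra J(x)$. If $a+b>\nu$, it shows that $J_\rho(x)\ra0$, and in this case $J(x)=0$ because its weight exceeds $\nu$. Thus $J_\rho\ra J$ almost everywhere.

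Next take $s=\rho+\osc(x,\rho)$. Then $f_{x,\rho,s}$ takes values in the closed unit ball of $G'$, which is compact, so $|T(f_{x,\rho,s})|\leq C$ by Lemma~\ref{lem_T}(1). Here and below $C$ is independent of $x$ and $\rho$. By continuity of $f$, for small $\rho$ we have $\rho\leq s\leq1$ for all $x\in K$. Since $a\geq\nu-b$ and $b\geq0$, we get
$$
|J_\rho(x)|\leq Cs^a\rho^{b-\nu}\leq C(s/\rho)^{\nu-b}\leq C(s/\rho)^\nu\,.
$$
Let $K_1\subset M$ be a compact neighborhood of $K$. For small $\rho$, Morrey's inequality and Fubini's theorem yield
$$
\int_K|J_\rho|^{q/\nu}
\leq C\int_K\Big(1+\rho^{-\nu}\int_{B(x,\lambda\rho)}h^q\Big)\,dx
\leq C\int_{K_1}(1+h^q)\,.
$$
As $q/\nu>1$, the $J_\rho$ are uniformly integrable on $K$. By Vitali's convergence theorem, $J\in L^1(K)$ and $J_\rho\ra J$ in $L^1(K)$.
\end{proof}

\section{Proof of Theorems~\ref{thm_main} and \ref{thm_chain}}

\begin{proof}[Proof of Theorem~\ref{thm_chain}]
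Consider the vector space of real valued functions of $\rho$, each defined on some interval $(0,\rho_0)$, where two functions are identified if they agree for all small $\rho$. On the subspace of functions which converge as $\rho\ra0$, the limit is a linear functional. Extend it to a linear functional $\Lim$ on the whole space. (This is a purely algebraic version of a Banach limit.) For $\om\in\Om^kM'$ and $\eta\in\Om_c^{n-k}M$, define
$$
(\Psi\om)(\eta):=\Lim_{\rho\ra0}\int_Mf_\rho^*\om\we\eta\,.
$$
This is bilinear in $\om$ and $\eta$, so it defines a linear map $\Psi:\Om^*M'\ra\hat\Om^*M$.

If $\om\in\Om^kM'$ and $\eta\in\Om_c^{n-k-1}M$, then for small $\rho$ Stokes' theorem gives
$$
\int_Mf_\rho^*d\om\we\eta=(-1)^{k+1}\int_Mf_\rho^*\om\we d\eta\,.
$$
Applying $\Lim$ and comparing with \eqref{eqn_rough_d}, we find that $\Psi d=d\Psi$.

If $\om\in F^p\Om^kM'$, then $\Psi\om-f_P^*\om$ vanishes on $F^{\nu-p}\Om_c^{n-k}M$ by Proposition~\ref{prop_approx}. By \eqref{eqn_rough_filtration}, this says that $\Psi\om-f_P^*\om\in F^{p+1}\hat\Om^kM$. Since $f_P^*$ preserves the filtrations, so does $\Psi$.
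\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Being a filtration preserving chain mapping, $\Psi$ induces a mapping of spectral sequences $\{\phi_r\}_{r\geq0}$. By Theorem~\ref{thm_chain}, $\Psi$ and $f_P^*$ induce the same map on $E_0^p=F^p/F^{p+1}$. Uniqueness was noted in Subsection~\ref{subsec_ss}.
\end{proof}

\begin{remark}
The definition of $\Psi$ involves a choice of $\si$ and of $\Lim$, and the functionals $\Psi\om$ are not claimed to be distributions. By uniqueness, the mappings $\phi_r$ do not depend on these choices.
\end{remark}

\end{document}
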